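\documentclass[twocolumn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Convergent Tree Approximation for Spin Glass Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence of tree approximations is constructed for individual samples of an Ising spin glass, and its error is bounded rigorously. The lattice is unfolded along self-avoiding walks, and each branching is averaged over the order in which the bonds are cut. For independent symmetric couplings on any graph of coordination number at most $\Delta$, in any external field, the mean squared error decays exponentially with the depth whenever $(\Delta-1)[\tanh^2\beta J]<1$. The free energy, correlations, overlap moments and Binder parameter of a typical sample can then be computed deterministically, in time polynomial in the size and the inverse accuracy. No local method has a better threshold on general graphs. On hypercubic lattices the convergence extends below this Bethe temperature. For Gaussian couplings it covers $T\ge1.05$ in two dimensions and $T\ge1.73$ in three.
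\end{abstract}

\section{Introduction}

Half a century after Edwards and Anderson introduced their model of random magnets \cite{EA}, much of our knowledge of it in finite dimensions still comes from computation. The difficulty of such computation is well known. Finding a ground state is NP-hard in three dimensions, and also in two dimensions if a field is present \cite{Barahona}. The cost of a transfer matrix is exponential in the cross section of the sample.

Kawashima \cite{Kawashima} proposed to replace a given sample by a tree, obtained by repeatedly contracting the strongest bond. His method retains the identity of the individual spins and handles very large systems. In three dimensions it gave $T_{\rm c}\sim1.0$ and $\nu\sim1.85$, close to the Monte Carlo values. It has no parameter that reduces the error, however. We shall see that the error of any single tree of this kind stays bounded away from zero at every fixed temperature.

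A tree with a controlled error was found by Weitz \cite{Weitz}, who unfolded the graph into its self-avoiding walks. For couplings $\pm J$ and coordination number at most $\Delta$, truncation of that tree gives a polynomial-time algorithm if $(\Delta-1)\tanh\beta J<1$ \cite{MosselSly,SST}. On a lattice, $\Delta-1$ can be replaced by the connective constant $\mu$ \cite{SSY}. For the worst graphs and signs, approximation is NP-hard when $(\Delta-1)\tanh\beta J>1$ \cite{SlySun}. Strong random fields restore the convergence \cite{RFIM}. None of these bounds takes advantage of the random signs of a spin glass, for which the natural condition is
\begin{equation}
 (\Delta-1)\,[\tanh^2\beta J]<1 . \label{eq:bethe}
\end{equation}
Here $[\cdots]$ is the average over samples. Equality in (\ref{eq:bethe}) defines the Bethe, or Kesten--Stigum, temperature, which is of order $\sqrt\Delta$ rather than $\Delta$.

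Sign averaging has been used to bound mean squared correlations at high temperature \cite{FZ,Pei}. Algorithms that work on the scale (\ref{eq:bethe}) are more recent, and concern mean-field geometries. Glauber dynamics on sparse random graphs mixes rapidly up to a fraction of the threshold \cite{LMRW,EZ}. Deterministic polynomial-time algorithms now reach the threshold for the Sherrington--Kirkpatrick model \cite{HLMM}, for the antiferromagnet on random regular graphs \cite{BHLLR}, and for the $\pm J$ Viana--Bray model \cite{ZeroVB}. These results rely on the graph being complete or random, and do not apply to a lattice with its positive density of short frustrated loops.

In this article we modify Weitz's tree so that the truncation errors of different branches add in squares. The result is, to our knowledge, the first deterministic polynomial-time approximation scheme valid throughout (\ref{eq:bethe}) on every graph of bounded degree. Short loops turn out to help, so that on lattices the scheme works beyond (\ref{eq:bethe}) as well. The spin glass phase itself is not covered.

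\section{Procedure}

We consider spins $S_i=\pm1$ on a finite simple graph with $N$ sites, with the Boltzmann weight
\[
 \exp\Big(\sum_{(ij)}K_{ij}S_iS_j+\sum_ih_iS_i\Big),\qquad K_{ij}=\beta J_{ij}.
\]
Let $Z(U,h)$ be the partition function of the subsystem made of a set $U$ of sites, the bonds inside $U$, and the fields $h$. For $v\in U$, define the internal field $X(U,v,h)$ of this subsystem by
\[
 \langle S_v\rangle=\tanh\big(h_v+X(U,v,h)\big).
\]

Let $u_1,\dots,u_m$ be the neighbors of $v$ in $U$, and write $K_i=K_{vu_i}$ and $U'=U\setminus\{v\}$. We split $S_v$ into $m$ frozen copies $s_1,\dots,s_m$, one for each bond, and put
\[
 F(s)=\log Z\Big(U',\,h+\sum_js_jK_j\delta_{u_j}\Big),
\]
where $\delta_u$ is a unit field at $u$. Then
\[
 2X=F(+,\dots,+)-F(-,\dots,-).
\]
In particular $X$ does not depend on $h_v$.

Turning $s_i$ from $-$ to $+$ increases $F/2$ by
\[
 \phi_{K_i}\big(h_{u_i}+X(U',u_i,h^{i,s})\big),
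\]
where
\begin{align*}
 h^{i,s}&=h+\sum_{j\ne i}s_jK_j\delta_{u_j},\\
 \phi_K(y)&=\frac12\log\frac{\cosh(y+K)}{\cosh(y-K)}.
\end{align*}
The function $\phi_K(y)$ is odd in $K$ and in $y$, and $|\phi_K|\le|K|$. Its derivative is
\begin{align}
 \phi_K'(y)&=\tfrac12\{\tanh(y+K)-\tanh(y-K)\}\nonumber\\
 &=\frac{\sinh2K}{\cosh2K+\cosh2y},\label{eq:phiprime}
\end{align}
so that $|\phi_K'|\le\tanh|K|$.

We may turn the copies over in any order. When the $i$-th copy is turned, $s_j=+1$ if $j$ precedes $i$, and $s_j=-1$ otherwise. A \emph{rule} is a probability distribution on the orders, given for each $m$. Let $p_i(s)$ be the resulting probability of the pattern $(s_j)_{j\ne i}$. Summing the increments and averaging over the order gives the identity
\begin{equation}
 X(U,v,h)=\sum_{i,s}p_i(s)\,\phi_{K_i}\big(h_{u_i}+X(U',u_i,h^{i,s})\big).
 \label{eq:exact}
\end{equation}
The approximation of depth $\ell$ is defined by $X_0=0$ and
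\begin{multline}
 X_\ell(U,v,h)\\
 =\sum_{i,s}p_i(s)\,\phi_{K_i}\big(h_{u_i}+X_{\ell-1}(U',u_i,h^{i,s})\big).
 \label{eq:approx}
\end{multline}
This is a deterministic computation on a tree, with one branch for each pair $(i,s)$ such that $p_i(s)>0$. The result does not depend on $h_v$, and involves only the part of the sample within distance $\ell$ of $v$.

A single fixed order gives Weitz's recursion. All rules are equivalent in (\ref{eq:exact}), but they differ after truncation. For $i\in A\subset\{1,\dots,m\}$, put
\[
 c_{i,A}=\sum_sp_i(s)\,s^{A\setminus i},\qquad s^B\equiv\prod_{j\in B}s_j .
\]
We call a rule \emph{balanced} if
\begin{equation}
 \sum_{i\in A}c_{i,A}^2\le1\qquad\text{for every }A. \label{eq:balanced}
\end{equation}
For a single order, the left side is $|A|$.

\begin{lemma}\label{lem:rules}
The uniform distribution on orders is balanced. There is also an explicit balanced rule that uses at most $144m^3$ orders.
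\end{lemma}

\begin{proof}
Under the uniform rule, the number of elements of $A$ that follow $i$ is uniform on $\{0,\dots,|A|-1\}$. Hence $c_{i,A}$ is $1/|A|$ for odd $|A|$ and $0$ for even $|A|$.

For the second rule we use the following result \cite{AGHP}. For every positive integer $n$ there is an explicit list of $4^n$ vectors $a\in\{\pm1\}^m$ over which every $a^B$ with $B\neq\emptyset$ has a mean of modulus at most $(m-1)/2^n$. Thus at most $144m^3$ vectors achieve the bound $\alpha=1/(6\sqrt m)$.

Choose $a$ uniformly from the list. Take first the indices with $a_j=+1$ and then the others, each group in increasing order. If $A_-$ and $A_+$ are the parts of $A$ below and above $i$, then $c_{i,A}$ is the mean of
\[
 \frac{1+a_i}2(-1)^{|A_+|}a^{A_-}+\frac{1-a_i}2\,a^{A_+}.
\]
For $|A|=1$ this equals 1. For $|A|\ge2$ we have $|c_{i,A}|\le(1+3\alpha)/2$ at the two extreme elements of $A$, and $|c_{i,A}|\le2\alpha$ at the others. The sum in (\ref{eq:balanced}) is then at most
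\[
 \tfrac12+3\alpha+4m\alpha^2\le\tfrac12+\tfrac1{2\sqrt2}+\tfrac19<1.\qedhere
\]
\end{proof}

The number of branches at a node can therefore be kept at or below
\[
 D=\min(\Delta2^{\Delta-1},\,144\Delta^4).
\]
For the uniform rule, $p_i(s)=k!\,(m-1-k)!/m!$, where $k$ is the number of plus signs in $s$. These are the weights of the Shapley value \cite{Shapley}, whose relation to least squares on the hypercube is known \cite{Hodge}.

It is worth seeing why a site must be allowed to appear many times in the tree. In zero field, a single tree model such as that of ref.~\cite{Kawashima} expresses $\Gamma_{ij}=\langle S_iS_j\rangle$ as a product along a path. A closed walk on a tree uses each edge an even number of times. Such a model therefore predicts $\Gamma_{12}\Gamma_{23}\Gamma_{34}\Gamma_{41}\ge0$ for the corners of every plaquette.

An isolated square with couplings $(1,1,1,-1)$, on the other hand, has $\Gamma_{ij}=J_{ij}t/(1+t^2)$ on its bonds, with $t=\tanh\beta$, and the product is negative. For Gaussian couplings, a given plaquette has nearly these couplings, and only very weak bonds to its surroundings, with a probability bounded below independently of $N$. In that event the tree misses the sign of at least one of the four correlations. Its mean squared error per bond thus exceeds a positive constant that depends only on $\beta$ and the dimension.

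\section{Individual Samples}

From now on the rule is balanced, and we make the following assumption.

\medskip\noindent
(A) \emph{The couplings and fields are mutually independent. Each $K_{ij}$ has a symmetric distribution, with $[K_{ij}^2]\le b$.}
\medskip

\noindent
The fields need not be symmetric or identically distributed. They may be arbitrary constants.

Let $\gamma=(v_0,\dots,v_\ell)$ be a self-avoiding walk. For $1\le k\le\ell$ define
\begin{align*}
 H_k&=h_{v_k}+\sum_{j\le k-2,\ v_j\sim v_k}K_{v_jv_k},\\
 \omega_k(\gamma)&=\sup_{x\in\mathbb R}\big[\phi'_{K_{v_{k-1}v_k}}(x+H_k)^2\big],
\end{align*}
where $\sim$ denotes adjacency. The sum in $H_k$ runs over the contacts of $v_k$ with the earlier part of the walk. Let $n(\gamma)$ be the number of self-avoiding extensions of $\gamma$ by one step.

\begin{theorem}\label{thm:error}
Under \textup{(A)}, for every site $v$ and every $\ell\ge0$,
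\begin{equation}
 \big[(X-X_\ell)^2\big]\le b\sum_\gamma n(\gamma)\prod_{k=1}^\ell\omega_k(\gamma),
 \label{eq:main}
\end{equation}
where $\gamma$ runs over the $\ell$-step self-avoiding walks from $v$.
\end{theorem}

The errors of different branches depend on the same couplings, so they are not independent. The next lemma takes the place of independence. It is a relative of the Poincar\'e (Efron--Stein) inequality on the hypercube. Its inputs need not be increments of a common function, which matters because the truncated increments in general are not.

\begin{lemma}\label{lem:cube}
For $i=1,\dots,m$, let $e_i$ be any real function of $(z_j)_{j\ne i}\in\{\pm1\}^{m-1}$. Let $\eta$ and $z$ be uniform sign vectors, and let $s\eta$ denote the componentwise product. Then
\[
 \mathbb E_\eta\Big(\sum_{i,s}\eta_i\,p_i(s)\,e_i(s\eta)\Big)^2
 \le\sum_i\mathbb E_z\,e_i(z)^2 .
\]
\end{lemma}

\begin{proof}
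Expand $e_i(z)=\sum_{B\not\ni i}\hat e_i(B)z^B$. The expression in parentheses becomes
\[
 \sum_A\eta^A\sum_{i\in A}c_{i,A}\,\hat e_i(A\setminus i).
\]
The functions $\eta^A$ are orthonormal. By the Cauchy--Schwarz inequality and (\ref{eq:balanced}), the mean square is at most $\sum_A\sum_{i\in A}\hat e_i(A\setminus i)^2$. This equals the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
We use induction on $\ell$, simultaneously for all systems satisfying (A). Write the couplings at $v$ as $K_i=\eta_i|K_i|$, with uniform signs $\eta_i$ independent of each other, of the moduli and of the remaining disorder. Set
\[
 \tilde h^{i,z}=h+\sum_{j\ne i}z_j|K_j|\delta_{u_j},\qquad
 Y_i(z)=X(U',u_i,\tilde h^{i,z}).
\]
These do not involve $\eta$. Moreover $h^{i,s}=\tilde h^{i,s\eta}$ and $\phi_{K_i}=\eta_i\phi_{|K_i|}$.

For $\ell=0$, apply Lemma \ref{lem:cube} to (\ref{eq:exact}) with $e_i=\phi_{|K_i|}(h_{u_i}+Y_i)$, keeping all the disorder except $\eta$ fixed. Since $|e_i|\le|K_i|$, we obtain $[X^2]\le mb$, which is (\ref{eq:main}).

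For $\ell\ge1$, put $Y_i'(z)=X_{\ell-1}(U',u_i,\tilde h^{i,z})$ and
\[
 e_i=\phi_{|K_i|}(h_{u_i}+Y_i)-\phi_{|K_i|}(h_{u_i}+Y_i').
\]
Subtracting (\ref{eq:approx}) from (\ref{eq:exact}) and applying the lemma gives
\[
 [(X-X_\ell)^2]\le\sum_i[e_i^2],
\]
where the average now includes $z$. By Jensen's inequality,
\[
 e_i^2\le(Y_i-Y_i')^2\int_0^1\phi'_{|K_i|}(h_{u_i}+x_\tau)^2\,d\tau ,
\]
with $x_\tau=\tau Y_i+(1-\tau)Y_i'$. Neither $Y_i$ nor $Y_i'$ involves $K_i$ or $h_{u_i}$. Averaging first over these two variables, we find
\[
 [e_i^2]\le\omega_1\,[(Y_i-Y_i')^2],
\]
where $\omega_1$ is the factor belonging to the step from $v$ to $u_i$.

The variables $z_j|K_j|$ are independent and have the laws of the $K_j$. They act on distinct sites, and are independent of the original fields and of the bonds inside $U'$. Hence $(U',\tilde h^{i,z})$ satisfies (A), and the induction hypothesis applies to $Y_i-Y_i'$. If a walk $(v_1=u_i,v_2,\dots,v_\ell)$ in $U'$ visits another neighbor of $v$, the additional field there is distributed as the term $j=0$ in $H_k$. Summing over $i$ gives (\ref{eq:main}).
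\end{proof}

Let $E_\ell$ be the maximum over $v$ of the right side of (\ref{eq:main}). Since $\omega_k\le[\tanh^2K_{v_{k-1}v_k}]$, a graph of coordination number at most $\Delta$ has
\begin{equation}
 E_\ell\le b\Delta\{(\Delta-1)w\}^\ell,\qquad w=\max_{(ij)}[\tanh^2K_{ij}].
 \label{eq:simple}
\end{equation}

The bound $E_\ell$ remains valid if a prescribed set of spins is frozen at prescribed values. Freezing removes some walks and adds independent terms to the remaining fields. It preserves (A), and an independent addition to $H_k$ cannot increase the supremum $\omega_k$.

We now turn to observables. The moments of the overlap $q=N^{-1}\sum_iS_i^{(1)}S_i^{(2)}$ of two replicas are
\begin{equation}
 \langle q^k\rangle_J=N^{-k}\sum_{i_1,\dots,i_k}\langle S_{i_1}\cdots S_{i_k}\rangle^2 .
 \label{eq:moments}
\end{equation}
The Binder parameter of the sample is
\[
 g_J=\tfrac12\big(3-\langle q^4\rangle_J/\langle q^2\rangle_J^2\big).
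\]
Arithmetic operations and elementary functions are counted at unit cost.

\begin{theorem}\label{thm:alg}
Assume \textup{(A)} and coordination number at most $\Delta$. Suppose that $E_\ell\le C\rho^\ell$ for all $\ell$, with $\rho<1$; by \textup{(\ref{eq:simple})} this holds if $(\Delta-1)w<1$.

There is a deterministic algorithm with the following property. For every $\delta\in(0,1)$ there is a set of samples of probability at least $1-\delta$ on which, for every $\varepsilon\in(0,1)$, it computes $\log Z$, all correlations of up to four spins, $\langle q^2\rangle_J$, $\langle q^4\rangle_J$ and $g_J$, each within additive error $\varepsilon$. It uses $O((N/\varepsilon\delta)^a)$ operations, where
\[
 a=O\Big(1+\frac{\log\Delta}{\log(1/\rho)}\Big).
\]
The prefactor depends only on $C$, $\rho$ and $\Delta$.
\end{theorem}

\begin{proof}
Number the sites. We use the internal field at each site $k$ with the spins $1,\dots,k-1$ frozen at $+1$, and all internal fields with at most three spins frozen. This list has at most $8N^4$ entries and does not depend on the sample.

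Put $\theta_\ell=M\rho^{\ell/4}$, where
\[
 M^2=\frac{8N^4C}{\delta(1-\sqrt\rho)} .
\]
By Theorem \ref{thm:error} and Markov's inequality, the probability that $|X-X_\ell|>\theta_\ell$ for some entry and some $\ell$ is at most
\[
 8N^4CM^{-2}\sum_{\ell\ge0}\rho^{\ell/2}=\delta .
\]
Consider a sample for which this does not happen.

Let $y_k$ be the total field at $k$, external plus internal, when the preceding spins are frozen at $+1$. The probability of the all-plus configuration is $\prod_k(1+e^{-2y_k})^{-1}$. Therefore
\[
 \log Z=\sum_{(ij)}K_{ij}+\sum_ih_i+\sum_k\log(1+e^{-2y_k}),
\]
and replacing $X$ by $X_\ell$ causes an error of at most $2N\theta_\ell$.

We compute the joint law of up to four distinct spins as a product of conditional probabilities. Each factor has error at most $\theta_\ell/2$, so the error in total variation is at most $2\theta_\ell$. The correlations are then within $4\theta_\ell$. By (\ref{eq:moments}), the two overlap moments are within $8\theta_\ell$.

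The diagonal terms in (\ref{eq:moments}) make both the exact and the approximate $\langle q^2\rangle_J$ at least $1/N$. In this region the partial derivatives of $g_J$ with respect to the two moments are bounded by $N^3$ and $N^2/2$. The error in $g_J$ is thus at most $12N^3\theta_\ell$.

Choose the smallest $\ell$ with $12N^3\theta_\ell\le\varepsilon$. The cost is $O(N^4D^{\ell})$, and $\log D=O(\log\Delta)$ by Lemma \ref{lem:rules}.
\end{proof}

The threshold (\ref{eq:bethe}) is the best possible for a local method on general graphs. Take a rooted tree with $\Delta-1$ children per site and random couplings $\pm K$, and freeze the spins at depth $\ell+2$ at $+1$. If $(\Delta-1)\tanh^2K>1$, the magnetization of the root does not tend to zero in probability as $\ell\to\infty$ \cite{CCST,PP}.

The frozen spins produce independent symmetric fields at depth $\ell+1$, so (A) holds. Reversing these fields reverses $X$ and changes nothing within distance $\ell$ of the root. Any estimate made from that neighborhood therefore has mean squared error at least $[X^2]$, which does not tend to zero.

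\section{Square and Cubic Lattices}

On a lattice a walk has contacts with itself. Each contact supplies a random field, which reduces $\omega_k$. Consider the hypercubic lattice in $d\ge2$ dimensions, of side $L\ge3$, with free or periodic boundaries. Let the couplings have a common symmetric law that is not concentrated at zero. With two independent couplings $K$ and $K'$, put
\[
 w=[\tanh^2K],\qquad w'=\sup_x[\phi_K'(x+K')^2],
\]
and $r=w'/w$.

We have $r<1$. Indeed, the function under the supremum is continuous and vanishes at infinity, so it attains its maximum. By (\ref{eq:phiprime}), the maximum could equal $w$ only if $x+K'=0$ almost surely.

Let $\mu$ be the connective constant of $\mathbb Z^d$, and let $\lambda(r)$ be the positive root of
\begin{equation}
 \lambda^3-(2d-2)\lambda^2-\{1+(2d-3)r\}\lambda-r=0. \label{eq:cubic}
\end{equation}
Define
\[
 \kappa=\inf_{p\ge1}\ \mu^{1-1/p}\lambda(r^p)^{1/p}.
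\]

\begin{theorem}\label{thm:lattice}
If $\kappa w<1$, the hypothesis $E_\ell\le C\rho^\ell$ of Theorem \ref{thm:alg} holds, with $C$ and $\rho<1$ independent of $L$ and of the fields. Furthermore $\kappa<2d-1$ for every $d\ge2$, and $\kappa<\mu$ for $d=2,3$.
\end{theorem}

\begin{proof}
Call three successive steps $e,f,-e$, with $f\perp e$, a U-turn. If step $k$ completes a U-turn, then $v_k\sim v_{k-3}$, and hence $\omega_k\le w'$. For any other step $\omega_k\le w$. A self-avoiding walk on the torus lifts to one on $\mathbb Z^d$ with the same steps. Thus
\[
 E_\ell\le2db\,w^\ell\,C_\ell(r),\qquad C_\ell(r)=\sum_\gamma r^{u(\gamma)},
\]
where $\gamma$ runs over the $\ell$-step self-avoiding walks from the origin of $\mathbb Z^d$, and $u(\gamma)$ counts the U-turns.

Following Fisher and Sykes \cite{FS}, we enlarge the sum to all walks without reversals or elementary squares. The last step of such a walk is straight, or a turn that does not complete a U-turn, or one that does. In this order of the three states, the weighted numbers of continuations form the matrix
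\[
 \begin{pmatrix}1&2d-2&0\\ 1&2d-3&r\\ 1&2d-3&0\end{pmatrix}.
\]
The last entry vanishes because two U-turns in succession would close a square.

The characteristic equation of this matrix is (\ref{eq:cubic}), so $C_\ell(r)=O(\lambda(r)^\ell)$. H\"older's inequality gives
\[
 C_\ell(r)\le C_\ell(1)^{1-1/p}\,C_\ell(r^p)^{1/p},
\]
and $C_\ell(1)^{1/\ell}\to\mu$. Any $\rho\in(\kappa w,1)$ will therefore do.

The matrix is irreducible. Its row sums are at most $2d-1$, and the last is smaller. Hence $\kappa\le\lambda(r)<2d-1$.

As $p\to\infty$, $\lambda(r^p)$ tends to $1+\sqrt2$ for $d=2$ and to $2+\sqrt5$ for $d=3$. These are below the rigorous bounds $\mu\ge2.62$ \cite{CG} and $\mu\ge4.57$ \cite{HSS}, respectively. A large finite $p$ thus gives $\kappa<\mu$.
\end{proof}

For Gaussian $J$ of unit variance, $w'$ has a simple form. The function $[\phi'_K(y)^2]$ is even and decreasing in $|y|$, so its convolution with a centered Gaussian is largest at $x=0$. The variables $K'+K$ and $K'-K$ are independent, and (\ref{eq:phiprime}) yields
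\[
 w=[\tanh^2\beta J],\qquad w'=\tfrac12[\tanh^2(\sqrt2\beta J)].
\]

The bound on $E_\ell$ uses $w$ and $w'$ only as upper bounds on $\omega_k$, so they may be rounded upward. Both increase with $\beta$, so convergence at one temperature implies convergence at all higher ones. We take $p=3$ and use
\[
 \kappa\le\{2\mu+\lambda(r^3)\}/3 ,
\]
together with the upper bounds on $\mu$ of ref.~\cite{PT}. In the table, $w$ and $w'$ are the two Gaussian integrals above, and all entries below the first row are rounded upward.

\begin{center}
\begin{tabular}{ccc}
\hline
 & $d=2$ & $d=3$\\
\hline
$T$ & 1.05 & 1.73\\
$w$ & 0.377 & 0.2125\\
$w'$ & 0.252 & 0.1615\\
$r^3$ & 0.30 & 0.44\\
$\lambda(r^3)$ & 2.556 & 4.535\\
$\mu$ & 2.6792 & 4.7387\\
$\kappa w$ & 0.995 & 0.993\\
\hline
\end{tabular}
\end{center}

Theorem \ref{thm:alg} thus applies for $T\ge1.05$ on the square lattice and for $T\ge1.73$ on the cubic lattice, in any field. The corresponding Bethe temperatures are about $1.19$ and $1.81$. For comparison, adding the errors of Weitz's tree in absolute value leads to the condition $\mu[\tanh\beta|J|]<1$, which requires $T$ above about $1.8$ and $3.6$.

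Theorem \ref{thm:error} also covers strong random fields at every positive temperature, a regime studied for bounded couplings in ref.~\cite{RFIM}. Let the $h_i/\beta$ be centered Gaussians of standard deviation $H$. The function $|\phi_K'|$ takes values in $[0,1]$ and has integral $2|K|$. Hence, for fixed $K$, the mean of $\phi_K'(x+h)^2$ is at most the largest Gaussian measure of a set of length $2|K|$. For Gaussian couplings this gives
\[
 \omega_k\le\operatorname{Prob}(|h|\le|K|)=\frac2\pi\arctan\frac1H .
\]
In three dimensions, Theorem \ref{thm:alg} therefore applies at every $T>0$ once $H>\cot(\pi/10)\approx3.08$.

\section{Sample Averages}

The spin glass susceptibility is $\chi_{\rm sg}=[\chi_J]$, where $\chi_J=N^{-1}\sum_{ij}\Gamma_{ij}^2$. Although it involves all pairs of sites, it can be obtained with a depth that does not grow with $N$.

We work in zero field and use the uniform rule. For $i\ne j$, $\Gamma_{ij}$ is the magnetization at $j$ when $S_i$ is frozen at $+1$. Let $\Gamma^{(\ell)}_{ij}$ be its approximation of depth $\ell$, with $\Gamma^{(\ell)}_{ii}=1$. Let $\chi_J^{(\ell)}$ be the corresponding susceptibility.

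\begin{theorem}\label{thm:chi}
In zero field and under the hypothesis of Theorem \ref{thm:lattice},
\[
 \big[\,|\chi_J-\chi_J^{(\ell)}|\,\big]\le C'(\ell+1)^{d/2}\rho^{\ell/2},
\]
with $C'$ independent of $L$. A mean absolute error $\varepsilon$ is reached in $N\varepsilon^{-O(1)}$ operations per sample.
\end{theorem}

\begin{proof}
The uniform rule has $p_i(-s)=p_i(s)$. By induction in (\ref{eq:approx}), $X_\ell$ is odd in $h$. It therefore vanishes when all the fields within distance $\ell$ vanish. Freezing $S_i$ creates fields only at the neighbors of $i$, so $\Gamma_{ij}^{(\ell)}=0$ whenever the distance $R$ between $i$ and $j$ is at least $\ell+2$.

For such pairs we may equally use the depth $R-2$. Theorem \ref{thm:error} then gives, for all pairs,
\[
 [(\Gamma_{ij}-\Gamma^{(\ell)}_{ij})^2]\le C\rho^{\max(\ell,R-2)} .
\]
Summing over $j$, we obtain
\[
 Q_\ell\equiv\frac1N\sum_{ij}[(\Gamma_{ij}-\Gamma^{(\ell)}_{ij})^2]=O\big((\ell+1)^d\rho^\ell\big).
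\]
The case $\ell=0$ shows that $\chi_{\rm sg}\le2Q_0+2(2d+1)$. By the Cauchy--Schwarz inequality,
\[
 \big[\,|\chi_J-\chi_J^{(\ell)}|\,\big]\le2\sqrt{\chi_{\rm sg}Q_\ell}+Q_\ell ,
\]
which gives the stated bound. Only $O(N(\ell+1)^d)$ pairs need to be computed, each at cost $O(D^\ell)$.
\end{proof}

In particular, the systematic error of the estimate $[\chi_J^{(\ell)}]$ of $\chi_{\rm sg}$ is exponentially small in $\ell$, uniformly in the system size.

The average may also include the graph. In the Viana--Bray model each pair of sites is joined with probability $c/N$, and the paramagnetic phase in zero field is $cw<1$ \cite{GT}. The mean number of $k$-step self-avoiding walks from a site is at most $c^k$. The mean of the bound (\ref{eq:main}) is therefore at most $bc(cw)^\ell$.

Under the uniform rule, the mean number of branches at a node is at most $[m2^{m-1}]\le ce^c$, and the bonds inside $U'$ are independent of those at $v$. The mean number of nodes at depth $k$ is thus at most $(ce^c)^k$. The proof of Theorem \ref{thm:alg}, with Markov's inequality for the running time, then gives a polynomial-time scheme for typical samples whenever $cw<1$. This covers Gaussian couplings and arbitrary fields independent of the bonds, in addition to the $\pm J$ model of ref.~\cite{ZeroVB}.

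\section{Concluding Remarks}

Averaging over the order in which bonds are cut turns the self-avoiding-walk tree into an approximation that benefits from the random signs of a spin glass. Like the contraction method of ref.~\cite{Kawashima}, it applies to a given sample and yields its overlap moments. Its error, in addition, can be made as small as desired at polynomial cost. This holds down to the Bethe temperature on every graph of bounded degree, and below it on hypercubic lattices.

The limitations should be stated as well. The guarantee is for typical samples, and does not certify a particular one. The degree of the polynomial grows as $\rho$ approaches 1, and we have not tested the method numerically. Our lattice criterion implies a finite $\chi_{\rm sg}$ in zero field, so it cannot hold in the ordered phase, and it gives no estimate of $\nu$. Whether (\ref{eq:approx}) converges in three dimensions all the way down to $T_{\rm c}$ remains open.

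\end{document}
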